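\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\Pre}{\mathit{Pre}}

\title{Sound up-to techniques and complete abstract domains\\ from a single implication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closure operator can serve as an abstract domain, to approximate a least fixed point, or as an up-to technique, to reason about a greatest one. Bonchi, Ganty, Giacobazzi and Pavlovic proved that, for a pair of adjoint maps, one commutation law makes the closure complete in the first role and sound in the second.

We give a direct proof of their theorem. Both conclusions are read off one implication: the closure of an invariant up to closure is an invariant. We also show that this implication is exactly what the conclusions require, when they are asked for all initial and all closed final conditions.
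\end{abstract}

\section{Introduction}

Abstract interpretation~\cite{CC77} replaces the least fixed point of a map $b$ by a fixed point computed amongst the closed elements of a closure operator $a$. The abstraction is \emph{complete} when the result is the closure of the original fixed point. The usual way to establish this is the transfer theorem of Cousot and Cousot~\cite{CC79}, whose hypothesis amounts to $ba\sqsubseteq ab$.

Up-to techniques~\cite{Milner} use a closure to shorten coinductive proofs. The technique $a$ is \emph{sound} when $x\sqsubseteq ba(x)$ suffices to place $x$ below the greatest fixed point of $b$. Here the usual tool is the theorem that compatible maps, those with $ab\sqsubseteq ba$, are sound~\cite{Pous07,PS12}.

Bonchi, Ganty, Giacobazzi and Pavlovic~\cite[Theorem~6.4]{BGGP} connected the two notions. Let $b^*$ be left adjoint to $b_*$, and suppose that $b^*a\sqsubseteq ab^*$ or $ab_*\sqsubseteq b_*a$. Then $a$ is complete for $i\sqcup b^*$, whatever $i$ is, and sound for $b_*\sqcap f$, whenever $f$ is closed. Their proof starts from the equivalence of the two inequalities~\cite{GRS00,GQ01}, extends one to $i\sqcup b^*$ and the other to $b_*\sqcap f$, and then calls on each of the two theorems above. Later, Ganty, Ranzato and Valero~\cite{GRV} applied the same equivalence to language inclusion, and Baldan, K\"onig and Padoan~\cite{BKP} treated up-to techniques as abstractions of systems of fixed-point equations.

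\medskip

In this paper we observe that the two halves of the theorem need the same fact, and that it mentions neither $i$ nor $f$:
\[
b^*(x)\sqsubseteq a(x)\quad\text{implies}\quad b^*a(x)\sqsubseteq a(x).
\]
It follows in one line from either inequality. Applied to the least fixed point it gives completeness, and applied to a simulation up to $a$ it gives soundness (Section~\ref{sec:main}). The equivalence of the inequalities, their two extensions and the transfer theorem all drop out. The individual manipulations are familiar, chiefly from the work of Pous~\cite{Pous07} and Ranzato~\cite{Ranzato}; Section~\ref{sec:compare} attributes them and says what is saved.

The rest of the paper is not needed for that proof. Section~\ref{sec:converse} shows that the implication is also necessary, a converse which we have not seen stated before, and that it is strictly weaker than the hypothesis of~\cite{BGGP}. Section~\ref{sec:local} treats the local completeness theorem of~\cite{BGGP} in the same style.

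\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $(C,\sqsubseteq)$ is a complete lattice. Maps are monotone, ordered pointwise and composed by juxtaposition; an element of $C$ also denotes the corresponding constant map. The only result that we use without proof is the Knaster--Tarski theorem~\cite{Tarski}: a map $b$ on a complete lattice has a least fixed point $\mu b$, which is the least $x$ with $b(x)\sqsubseteq x$ (the least \emph{pre-fixed point}), and a greatest fixed point $\nu b$, which is the greatest $x$ with $x\sqsubseteq b(x)$.

We write $b^*\dashv b_*$, and call the maps $b^*,b_*\colon C\to C$ \emph{adjoint}, when $b^*(x)\sqsubseteq y$ iff $x\sqsubseteq b_*(y)$ for all $x,y\in C$.

An \emph{up-closure} is a map $a\colon C\to C$ with $x\sqsubseteq a(x)=aa(x)$ for all $x$. An element $y$ is \emph{closed} if $a(y)\sqsubseteq y$. Meets of closed elements are closed, so the set $\Pre(a)$ of closed elements is a complete lattice under the order of $C$. Straight from the definitions,
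\begin{equation}\label{eq:closed}
a(x)\sqsubseteq y\quad\text{iff}\quad x\sqsubseteq y\qquad\text{whenever $y$ is closed.}
\end{equation}
The \emph{best approximation} of $b\colon C\to C$ is the map $\overline{b}^a\colon\Pre(a)\to\Pre(a)$ given by $y\mapsto ab(y)$. As in~\cite{BGGP}, we say that $a$ is
\begin{itemize}
\item a \emph{complete abstract domain} for $b$ if $a(\mu b)=\mu\overline{b}^a$;
\item a \emph{sound up-to technique} for $b$ if every $x$ with $x\sqsubseteq ba(x)$, and hence everything below such an $x$, is below $\nu b$.
\end{itemize}

\section{Relating completeness and soundness by invariants}\label{sec:main}

We work in the setting of~\cite[Section~6]{BGGP}.

\begin{assumption}\label{ass}
We are given a complete lattice $C$, adjoint maps $b^*\dashv b_*$ on $C$, an up-closure $a$ on $C$, and elements $i\in C$ and $f\in\Pre(a)$.
\end{assumption}

Call $x$ an \emph{invariant} if $b^*(x)\sqsubseteq x$ or, which is the same by adjointness, $x\sqsubseteq b_*(x)$. Call it an \emph{invariant up to $a$} if $b^*(x)\sqsubseteq a(x)$ or, again the same, $x\sqsubseteq b_*a(x)$. Since $x\sqsubseteq a(x)$, every invariant is an invariant up to $a$.

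\begin{theorem}[{\cite[Theorem~6.4]{BGGP}}]\label{thm:main}
Under Assumption~\ref{ass}, suppose that $b^*a\sqsubseteq ab^*$ or $ab_*\sqsubseteq b_*a$. Then $a$ is complete for $i\sqcup b^*$ and sound for $b_*\sqcap f$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{eq:star}
\text{if $x$ is an invariant up to $a$, then $a(x)$ is an invariant.}\tag{$\star$}
\end{equation}
Indeed, according to which inequality is assumed,
\[
b^*a(x)\sqsubseteq ab^*(x)\sqsubseteq aa(x)=a(x)
\qquad\text{or}\qquad
a(x)\sqsubseteq ab_*a(x)\sqsubseteq b_*aa(x)=b_*a(x).
\]

\emph{Completeness.} The pre-fixed points of $b=i\sqcup b^*$ are the invariants above $i$; by~\eqref{eq:closed}, those of $\overline{b}^a$ are the closed invariants above $i$. By~\eqref{eq:star} at $x=\mu b$, the element $a(\mu b)$ is one of the latter. Any other lies above $\mu b$ and, being closed, above $a(\mu b)$. So $a(\mu b)=\mu\overline{b}^a$.

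\emph{Soundness.} Let $x\sqsubseteq b_*a(x)\sqcap f$. Then $a(x)\sqsubseteq b_*a(x)$ by~\eqref{eq:star} and $a(x)\sqsubseteq f$ by~\eqref{eq:closed}. So $x\sqsubseteq a(x)\sqsubseteq\nu(b_*\sqcap f)$.
\end{proof}

\subsection{Comparison with earlier proofs}\label{sec:compare}

Once its references are unfolded, the proof in~\cite{BGGP} consists of the following steps.
\begin{enumerate}
\item Each of $b^*a\sqsubseteq ab^*$ and $ab_*\sqsubseteq b_*a$ implies the other.
\item The first gives $(i\sqcup b^*)a\sqsubseteq a(i\sqcup b^*)$ (Proposition~5.4.3 there).
\item The second gives $a(b_*\sqcap f)\sqsubseteq(b_*\sqcap f)a$ (Proposition~5.4.5).
\item The law $ba\sqsubseteq ab$ implies completeness (Theorem~5.3). It is first turned into a commuting square (Lemma~5.1), and then the concrete and abstract Kleene chains are matched by induction, using continuity.
\item The law $ab\sqsubseteq ba$ implies soundness (Theorem~5.2).
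\end{enumerate}
It is well known that Step~4 can be done without chains, by the fusion rule of the fixed-point calculus~\cite{MPC}. That substitution gives the shortest earlier proof of which we are aware. It still has five steps, and it runs two independent arguments, each with its own commutation law for its own compound map.

In the proof above, Steps~1--3 have no counterpart. One inequality is used, once, and no commutation law for $i\sqcup b^*$ or $b_*\sqcap f$ is ever derived. The two calculations inside Steps~4 and~5 become the single calculation of~\eqref{eq:star}, and what is left of those steps is the unfolding of $\mu$ and $\nu$.

The ingredients are due to others. Property~\eqref{eq:star} says that $a$ is sound for $b_*$ \emph{via} $a$ itself, in the sense of Pous and Sangiorgi~\cite{Pous07,PS12}. Its derivation from $ab_*\sqsubseteq b_*a$ and its use for soundness are the standard argument for compatible closures. Its derivation from $b^*a\sqsubseteq ab^*$ is the calculation behind the iteration rule of Bruni, Giacobazzi, Gori and Ranzato~\cite{BGGR}. Reading invariants both forwards and backwards is classical~\cite{Cousot00}, and the description of completeness by closed invariants is made explicit by Ranzato~\cite[Section~3]{Ranzato}. Our contribution is to notice that $\mu(i\sqcup b^*)$ is itself an invariant up to $a$, so that the step which soundness needs anyway already yields completeness.

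\section{A converse}\label{sec:converse}

One may ask whether some still weaker statement could take the place of~\eqref{eq:star}. Amongst statements that do not depend on $i$ and $f$, none can. The proofs for this section and the next are in Appendix~\ref{app}.

\begin{theorem}\label{thm:converse}
Let $b^*\dashv b_*$ and let $a$ be an up-closure. Then~\eqref{eq:star} holds iff $a$ is complete for $i\sqcup b^*$ for every $i\in C$ and sound for $b_*\sqcap f$ for every $f\in\Pre(a)$.
\end{theorem}

To see how much of the hypothesis of Theorem~\ref{thm:main} has been discarded, we add a third formulation to the known equivalence~\cite{GRS00,GQ01}.

\begin{proposition}\label{prop:equiv}
Let $b^*\dashv b_*$ and let $a$ be an up-closure. Each of $b^*a\sqsubseteq ab^*$ and $ab_*\sqsubseteq b_*a$ is equivalent to
\begin{equation}\label{eq:two}
b^*(x)\sqsubseteq y\ \text{ implies }\ b^*a(x)\sqsubseteq y,\qquad\text{for all $x\in C$ and $y\in\Pre(a)$.}
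\end{equation}
\end{proposition}

Property~\eqref{eq:star} keeps only the case $y=a(x)$ of~\eqref{eq:two}. We now show that this is strictly less.

\subsection{The domain of intervals}

The running example of~\cite{BGGP} is the loop \texttt{while x > 0 do x := x - 1}. Its transformer on sets of integers is
\begin{equation}\label{eq:loop}
b^*(P)=\{n-1\mid n\in P,\ n\geq 1\},
\end{equation}
which preserves unions and thus has a right adjoint $b_*$. Let $h(P)$ be the smallest interval, possibly empty or unbounded, that contains $P$. Theorem~\ref{thm:main} does not apply to the up-closure $h$: for $P=\{0,5\}$ we have $b^*h(P)=[0,4]$ but $hb^*(P)=\{4\}$.

Nevertheless $h$ satisfies~\eqref{eq:star}. If the interval $h(P)$ is not an invariant, it has a least element $n\geq1$. Then $n\in P$, so $n-1$ belongs to $b^*(P)$ and not to $h(P)$, and $P$ is not an invariant up to $h$. By Theorem~\ref{thm:converse}, intervals are complete for this loop from every initial set, and sound for every interval $f$.

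\subsection{Neither half suffices}

Soundness and completeness can differ for a particular choice of $i$ and $f$~\cite[Section~7.1]{BGGP}. They still differ, in both directions, after quantifying over $i$ and $f$. Hence Theorem~\ref{thm:converse} needs both.

\begin{example}
Take $b^*$ as in~\eqref{eq:loop}, and let $s$ be the domain of signs, whose closed sets are the unions of $(-\infty,-1]$, $\{0\}$ and $[1,\infty)$. An invariant containing a positive number contains $0$, so $s$ sends invariants to invariants. The completeness half of the proof of Theorem~\ref{thm:main} uses nothing more, so $s$ is complete for every $i$. It is not sound for $f=[1,\infty)$: the set $\{3\}\subseteq f$ is an invariant up to $s$, whereas the only invariant contained in $f$ is empty.
\end{example}

\begin{example}
We adapt the counterexample of~\cite[Section~7.1]{BGGP}. On the chain $0\sqsubset1\sqsubset2$, let $b^*$ send $0,1,2$ to $0,2,2$, let $b_*$ send them to $0,0,2$, and let $\Pre(a)=\{1,2\}$. The invariants up to $a$ are $0$ and $2$. Both are invariants, so $a$ is sound for every $f$. It is not complete for $i=0$, since the least invariant is $0$ and $a(0)=1$ is not an invariant.
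\end{example}

\section{Local completeness}\label{sec:local}

From Theorem~\ref{thm:main} and several intermediate propositions, Bonchi et al.\ derive a criterion for the absence of false alarms about one property $f$. This too can be read off the invariants. We recall their definitions.

\begin{definition}
An up-closure $a$ is \emph{$(b,f)$-complete} if $f$ is closed and the conditions $\mu(ab)\sqsubseteq f$ and $\mu b\sqsubseteq f$ are equivalent. The \emph{$f$-companion} $\omega_{b_*,f}$ is the pointwise join of all maps $c\colon C\to C$ with $c(f)\sqsubseteq f$ and $cb_*\sqsubseteq b_*c$.
\end{definition}

\begin{theorem}[{\cite[Theorem~9.10]{BGGP}}]\label{thm:local}
Let $b^*\dashv b_*$ and $i,f\in C$. Every up-closure $a\sqsubseteq\omega_{b_*,f}$ is $(i\sqcup b^*,f)$-complete.
\end{theorem}

The reason is that the greatest invariant below $f$ is closed, by the argument which shows that the companion preserves the greatest fixed point~\cite{Pous16}. It is then an abstract inductive invariant in the sense of~\cite{Ranzato}, and it proves $f$ whenever $f$ holds.

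\section{Conclusion}

For adjoint maps, the link between complete abstract domains and sound up-to techniques comes down to~\eqref{eq:star}. This implication gives a proof of the theorem of~\cite{BGGP} in a few lines (Theorem~\ref{thm:main}) and characterises its conclusion (Theorem~\ref{thm:converse}). The commutation laws keep one practical advantage: they can be checked by splitting $a$ and $b^*$ into smaller maps. We have not studied which rules of that kind hold for~\eqref{eq:star}.

\appendix

\section{Proofs}\label{app}

By the Knaster--Tarski theorem, $\mu(i\sqcup b^*)$ is the least invariant above $i$ and $\nu(b_*\sqcap f)$ is the greatest invariant below $f$. Using also~\eqref{eq:closed}, $\mu\,\overline{i\sqcup b^*}^a$ is the least closed invariant above $i$.

\subsection{Proofs of Section~\ref{sec:converse}}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The proof of Theorem~\ref{thm:main} derives completeness and soundness from~\eqref{eq:star} alone.

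Conversely, let $x$ be an invariant up to $a$. Choose $f=a(x)$ and $i=\nu(b_*\sqcap f)$. Since $x\sqsubseteq b_*a(x)\sqcap f$, soundness gives $x\sqsubseteq i$. Also $i\sqsubseteq f=a(x)$, so $a(i)=a(x)$. As $i$ is an invariant, $\mu(i\sqcup b^*)=i$. Completeness now gives $a(x)=a(i)=\mu\,\overline{i\sqcup b^*}^a$, which is an invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Let $y$ be closed and $b^*(x)\sqsubseteq y$, so that $x\sqsubseteq b_*(y)$. The first inequality gives $b^*a(x)\sqsubseteq ab^*(x)\sqsubseteq y$. The second gives $a(x)\sqsubseteq ab_*(y)\sqsubseteq b_*a(y)=b_*(y)$, that is, $b^*a(x)\sqsubseteq y$. So each implies~\eqref{eq:two}.

Now assume~\eqref{eq:two}. The choice $y=ab^*(x)$ gives the first inequality. For the second, let $z\in C$ and choose $x=b_*(z)$ and $y=a(z)$. Then $b^*(x)\sqsubseteq z\sqsubseteq y$, hence $b^*ab_*(z)\sqsubseteq a(z)$, that is, $ab_*(z)\sqsubseteq b_*a(z)$.
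\end{proof}

\subsection{Proofs of Section~\ref{sec:local}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $b=i\sqcup b^*$ and let $k$ be the greatest invariant below $f$. Each map $c$ in the definition of $\omega_{b_*,f}$ satisfies $c(k)\sqsubseteq cb_*(k)\sqsubseteq b_*c(k)$ and $c(k)\sqsubseteq c(f)\sqsubseteq f$, whence $c(k)\sqsubseteq k$. Taking the join over all such $c$ gives $a(k)\sqsubseteq k$ and $a(f)\sqsubseteq f$.

If $\mu b\sqsubseteq f$, then $i\sqsubseteq\mu b\sqsubseteq k$, because $\mu b$ is an invariant. Thus $ab(k)\sqsubseteq a(k)\sqsubseteq k$, and $\mu(ab)\sqsubseteq k\sqsubseteq f$. For the other direction, $b\sqsubseteq ab$ makes $\mu(ab)$ a pre-fixed point of $b$, so $\mu b\sqsubseteq\mu(ab)$.
\end{proof}

\end{document}
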